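\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\io{\mathsf{IOpen}}
\newcommand\teip{\mathsf{TEIP}}
\newcommand\teipp{\teip_{P_2}}
\newcommand\teipe{\teip^+_{2^x}}
\newcommand\Exp{\mathsf{Exp}}
\newcommand\pwin{\mathrm{PWin}}
\newcommand\powg{\mathrm{PowG}}
\newcommand\Lor{\mathcal L_{\mathrm{OR}}}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\p[1]{\langle#1\rangle}
\renewcommand\theenumi{\roman{enumi}}
\renewcommand\labelenumi{\textup{(\theenumi)}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Obs}[Thm]{Observation}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{On the strength and quantifier complexity\\ of the theory of exponential integer parts}
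\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek axiomatized the theory $\teip$ of exponential integer parts of real-closed exponential fields by adding to $\io$ infinitely many sentences about a game on integers. We prove that from the third one on, none of these sentences follows from the earlier ones, and that $\teip$ has no axiomatization of bounded quantifier complexity. In particular, it is not finitely axiomatizable over $\io$. We also show that $\teip$ and $\io$ prove the same universal sentences, but are separated by an implication between two existential sentences. This answers questions of Je\v r\'abek, Ko\l odziejczyk, and Kovalyov.
\end{abstract}

\section{Introduction}

By a theorem of Shepherdson~\cite{shep}, the models of open induction ($\io$) are the nonnegative parts of integer parts of real-closed fields. Ressayre~\cite{ress} studied the corresponding objects in real-closed exponential fields (RCEF), called exponential integer parts (EIP). Their first-order theory $\teip$ in the language of ordered rings was determined by Je\v r\'abek~\cite{ej}. It consists of $\io$ and sentences $\pwin_n$, $n\in\omega$, which say that the second player can survive $n$ rounds of a game where she has to imitate powers of~$2$. Je\v r\'abek also proved that $\io\nvdash\pwin_3$, so that $\teip$ is stronger than $\io$.

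Two questions about this description were left open in~\cite{ej}. The first is whether infinitely many axioms are needed on top of $\io$ \cite[Question~5.1]{ej}. Je\v r\'abek obtained a strict hierarchy for related formulas with a free variable, even over true arithmetic, but this does not separate the sentences $\pwin_n$. The second is how simple a sentence separating $\teip$ from $\io$ can be. It includes the question whether the two theories have the same universal consequences, and Ko\l odziejczyk's question whether the same Diophantine equations are solvable in their models. The closest earlier result is due to Kovalyov~\cite{kov-cons}: the extension $\io+\Exp$ of $\io$ by three universal axioms for $2^x$ is $\Pi_1$-conservative over $\io$. His proof uses end extensions, which cannot supply the logarithms that an EIP must have, and the problem for $\teip$ is listed as open in \cite{kov-cons,kov-frag}.

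We answer both questions. For the first, we show that $\io+\pwin_n\nvdash\pwin_{n+1}$ for every $n\ge2$ (Corollary~\ref{cor:hier}). In fact, $\pwin_{n+1}$ is equivalent over $\io$ to a $\forall_{2n}$ sentence, but it does not follow from $\io$ together with \emph{all} $\exists_{2n}$ consequences of $\teip$ (Theorem~\ref{thm:qc} and Proposition~\ref{prop:ub}). Thus every axiomatization of $\teip$ needs unboundedly many quantifier alternations.

For the second, we prove that $\teip$ is conservative over $\io$ for universal sentences. Likewise, in the language with $2^x$, the theory of EIP with the growth axiom is conservative over $\io+\Exp$ for universal sentences, which answers a further question from~\cite{kov-cons} (Theorem~\ref{thm:cons}). Conservativity of $\teip$ over $\io$ fails already for Boolean combinations of universal sentences (Theorem~\ref{thm:sep}).

Our models are unions of chains of discrete rings. This method is due to Wilkie~\cite{wil}, from whom we take the step that adjoins an integer part and the use of $p$-adic remainder maps. It was developed by Macintyre and Marker~\cite{mm} and Smith~\cite{smith}, and Berarducci and Otero~\cite{bo} used transcendental real coefficients to keep rings of power series discrete. We add a step that enlarges a partial set of ``powers of~$2$'' while controlling the new divisors of old elements, and we iterate this step along a tree. The length of the game that the second player can survive then measures the rank of the tree. The bound on quantifier complexity follows by a Borel complexity argument; see Andrews et al.~\cite{aglrz} for the general connection between the two.

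Section~\ref{sec:prel} collects the background, and Section~\ref{sec:ext} presents the two extension steps. Universal sentences are treated in Section~\ref{sec:univ}. We build the models associated with trees in Section~\ref{sec:trees} and apply them to quantifier complexity in Section~\ref{sec:qc}. The separating implication is constructed in Section~\ref{sec:sep}, and Section~\ref{sec:disc} lists some remaining problems.

\section{Preliminaries}\label{sec:prel}

We work in the language $\Lor=\p{0,1,+,\cdot,<}$. A prenex formula is $\exists_j$ (resp., $\forall_j$) if it has $j$ alternating, possibly empty, blocks of quantifiers, the first being existential (resp., universal). Bounded quantifiers count like any others.

An \emph{integer part} (IP) of an ordered ring $R$ is a discretely ordered subring $A$ such that each $r\in R$ satisfies $a\le r<a+1$ for some $a\in A$. For $M\vDash\io$, we write $M_\pm$ for the ordered ring with nonnegative part~$M$.

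\begin{Thm}[Shepherdson \cite{shep}]\label{thm:shep}
If $A$ is an IP of a real-closed field, then $A_{\ge0}\vDash\io$. If $M\vDash\io$, then $M_\pm$ is an IP of the real closure of its fraction field.
\end{Thm}

An RCEF is a real-closed field $R$ with an isomorphism $\exp\colon\p{R,+,<}\to\p{R_{>0},\cdot,<}$ such that $\exp(1)=2$. The \emph{growth axiom} (GA) is $\forall x\,\exp(x)>x$. An EIP of $R$ is the nonnegative part of an IP, provided it is closed under $\exp$. On an EIP, $2^x$ denotes the restriction of $\exp$, and $P_2$ its image.

Let $\Exp$ consist of the axioms $2^1=2$, $2^{x+y}=2^x2^y$, and $2^x>x$. The theory $\teipe$ is $\io+\Exp+\forall x>0\,\exists y\,(2^y\le x<2^{y+1})$. The theory $\teipp$ extends $\io$ by
\begin{gather*}
x>0\to\exists u\,(P_2(u)\land u\le x<2u),\\
P_2(u)\land P_2(v)\land u\le v\to\exists w\,(P_2(w)\land uw=v).
\end{gather*}

The game $\powg_n(M)$ has rounds $0,\dots,n-1$. In round $i$, \emph{Challenger} chooses $x_i\in M_{>0}$, and \emph{Powerator} chooses $u_i\in M$ with $u_i\le x_i<2u_i$. Challenger wins iff $1<u_h/(u_iu_j)<2$ for some $h,i,j<n$. The $\Lor$-sentence stating that Powerator has a winning strategy is denoted $\pwin_n$ (it is $\pwin^0_n$ in~\cite{ej}), and $\teip=\io+\{\pwin_n:n\in\omega\}$. Clearly, $\pwin_{n+1}$ implies $\pwin_n$.

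\begin{Thm}[{Je\v r\'abek \cite[Theorems 3.2, 3.8, 3.9, 4.7]{ej}}]\label{thm:ej}
The theories of EIP of RCEF satisfying GA in $\Lor\cup\{2^x\}$, $\Lor\cup\{P_2\}$, and $\Lor$ are $\teipe$, $\teipp$, and $\teip$, respectively. In the last two cases, GA may be omitted.
\end{Thm}

\begin{Obs}[{\cite[Observation 4.2]{ej}}]\label{obs:div}
If Powerator has played $u_i\le u_j$ with $u_i\nmid u_j$, then Challenger wins in the next round by playing $\lfloor u_j/u_i\rfloor$.
\end{Obs}

The next lemma is what the back-and-forth proof of \cite[Theorem~3.9]{ej} establishes: its hypotheses are the invariant maintained there. We only need it for the results in the language with~$2^x$.

\begin{Lem}[Je\v r\'abek]\label{lem:bf}
Let $\p{M,P_2}\vDash\teipp$ be countable and recursively saturated. Let $a_i\in M$ and $b_i\in P_2$ for $i\le n$, with $a_0=1$ and $b_0=2$. Assume that for all $\vec q\in\Q^{n+1}$ and all standard $0\le l<m$, the following hold in the real closure:
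\begin{enumerate}
\item if $\sum_iq_ia_i=0$, then $\prod_ib_i^{q_i}=1$;
\item if $a_i\equiv l\pmod m$, then $b_i=2^lw^m$ for some $w\in P_2$;
\item $\prod_ib_i^{q_i}>\sum_iq_ia_i$.
\end{enumerate}
Then $M$ expands to a model of $\teipe$ in which $2^{a_i}=b_i$ for all $i\le n$.
\end{Lem}

For an ordered field $F$ and an ordered abelian group $\Gamma$, the Hahn field $F((t^\Gamma))$ consists of the series $a=\sum_\gamma a_\gamma t^\gamma$ with reverse well-ordered support. The largest element of the support is $\deg a$, with $\deg0=-\infty$, and the sign of $a$ is that of its leading coefficient. This field is real-closed if $F$ is real-closed and $\Gamma$ is divisible. Every countable ordered field embeds in $\R((t^\Gamma))$ for some countable divisible $\Gamma$ (see e.g.~\cite{mr}).

We write $\Z_p$ for the ring of $p$-adic integers. Compact abelian groups are pure-injective \cite[\S38]{fuchs}. In particular, if $U\subseteq U'$ are abelian groups and $U'/U$ is torsion-free, then every homomorphism $U\to\Z_p^\times$ extends to~$U'$.

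Finally, $\mathbf\Sigma^0_j$ and $\mathbf\Pi^0_j$ are the finite Borel classes, with $\mathbf\Pi^0_0$ meaning clopen. For each $j\ge1$, some $\mathbf\Pi^0_j$ subset of $2^\omega$ is not $\mathbf\Sigma^0_j$ \cite[Theorem~22.4]{kech}.

\section{Generic extensions of discrete rings}\label{sec:ext}

Fix a countable ordered field $k$ with an IP $I$, an uncountable real-closed field $F$ in which $k$ is dense, and a countable divisible ordered abelian group $\Gamma$. Put
\[K=F((t^\Gamma)),\qquad O=\{a\in K:\deg a\le0\}.\]
Then $O$ is a convex subring of $K$. Each of its elements is within distance $1$ of $k$, hence $I$ is an IP of~$O$. Until Section~\ref{sec:sep}, we will only need the \emph{rational case} $\p{I,k,F}=\p{\Z,\Q,\R}$.

\begin{Def}
An \emph{admissible pair} $\p{A,D}$ consists of countable subrings $A\subseteq D\subseteq K$ such that
\[D\cap O=k,\qquad A\cap k=I,\qquad A+k=D.\]
It is \emph{complete} if every element of $K$ algebraic over $D[t^\Gamma]$ belongs to $D+O$. An \emph{extension} of $\p{A,D}$ is an admissible pair $\p{A',D'}$ with $A\subseteq A'$ and $D\subseteq D'$.
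\end{Def}

The union of a countable chain of admissible pairs is admissible. Nonzero elements of $D$ have degree at least $0$. Since $A\cap O=I$, the ring $A$ is discrete, and $A_{\ge0}$ is an end extension of $I_{\ge0}$.

\begin{Lem}\label{lem:complete}
If $\p{A,D}$ is complete, then $A_{\ge0}\vDash\io$, and $A_{>0}$ has elements of every degree $\gamma>0$.
\end{Lem}
\begin{proof}
The elements of $K$ algebraic over $D[t^\Gamma]$ form a real-closed field $R\subseteq D+O=A+O$. As $I$ is an IP of $O$, $A$ is an IP of $R$, and Theorem~\ref{thm:shep} applies. The integer part of $t^\gamma$ has degree~$\gamma$.
\end{proof}

Given a countable $S\subseteq K$, let $F_0\subseteq F$ be the countable field generated by all coefficients of elements of $S$. We call $c\in F_{>0}$ \emph{generic over $S$} if it is transcendental over $F_0$. Every interval of $F_{>0}$ is uncountable, hence contains such a $c$. The rational powers of $c$ are linearly independent over $F_0$, so that
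\begin{equation}\label{eq:gen}
\deg\sum_if_ic^{q_i}=\max_i\deg f_i
\end{equation}
for all finite sums with $f_i\in F_0((t^\Gamma))$ and pairwise distinct $q_i\in\Q$.

The first extension step is a version of Wilkie's construction~\cite{wil}.

\begin{Lem}\label{lem:floor}
Let $\p{A,D}$ be admissible, $r\in K\smallsetminus(D+O)$, and $x=r+c$, where $c$ is generic over $D\cup\{r\}$. Then $x$ is transcendental over $D$, and $\p{A+xD[x],D[x]}$ is admissible.
\end{Lem}
\begin{proof}
Let $f=\sum_{i\le d}a_iX^i\in D[X]$, where $d\ge1$ and $a_d\ne0$, and suppose that $f(x)\in O$. Applying \eqref{eq:gen} to $f(x)=\sum_if^{(i)}(r)c^i/i!$, we see that $f^{(i)}(r)\in O$ for all $i$. For $i=d$, this gives $a_d\in D\cap O=k$. For $i=d-1$, it gives $da_dr+a_{d-1}\in O$, whence $r\in D+O$, a contradiction. Thus $x$ is transcendental over $D$, and $D[x]\cap O=k$. The other conditions follow from $D[x]=D\oplus xD[x]$.
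\end{proof}

After this step, $r\in D[x]+O$. Only countably many $r$ require attention at any stage, so the usual bookkeeping gives:

\begin{Cor}\label{cor:complete}
Every admissible pair $\p{A,D}$ has a complete extension $\p{A',D'}$ such that $D'$ is a polynomial ring over $D$ in at most countably many variables.\qed
\end{Cor}

For the rest of this section, assume the rational case. Then $D=\Q A$. Also, $A/nA=\Z/n\Z$ for all $n\ge1$: for $a\in A$, we can write $a/n=a'+q$ with $a'\in A$ and $q\in\Q$, and then $nq\in A\cap\Q=\Z$; moreover, $nA\cap\Z=n\Z$. We thus have a ring homomorphism $\rho_p\colon A\to\Z_p$ for every prime~$p$.

\begin{Def}
A \emph{frame} for $\p{A,D}$ is a subgroup $G$ of $\p{K_{>0},\cdot}$ such that $G_{\ge1}\subseteq A$, the elements of $G$ of degree $0$ form the group $2^\Z$, and $\deg G\simeq G/2^\Z$ is divisible. We put $G^+=\{g\in G:\deg g>0\}$.
\end{Def}

The group $2^\Z$ is always a frame, and a frame remains a frame in all extensions. A frame serves as a set of powers of $2$ for numbers whose degrees lie in $\deg G$:

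\begin{Obs}\label{obs:frame}
A frame $G$ has no element strictly between $1$ and $2$. If $x\in A_{>0}$ and $\deg x\in\deg G$, then $u\le x<2u$ for some $u\in G_{\ge1}$.
\end{Obs}
\begin{proof}
The first claim is clear. If $g\in G$ has the same degree as $x$, then $2^i\le x/g<2^{i+1}$ for some $i\in\Z$. Take $u=2^ig$; since $u>1/2$, we have $u\ge1$.
\end{proof}

The second extension step enlarges a frame.

\begin{Lem}\label{lem:frame}
Let $G$ be a frame for $\p{A,D}$, and $\gamma\in\Gamma\smallsetminus\deg G$. There is an extension $\p{A',D'}$ with a frame $G'\supseteq G$ such that $\deg G'=\deg G+\Q\gamma$, $D'$ has transcendence degree $1$ over $D$, and the following hold whenever $0\ne a\in D$ and $a=bb'$ with $b,b'\in D'$:
\begin{enumerate}
\item\label{f:abs} If $b\in D$, then $b'\in D$.
\item\label{f:new} If $b\notin D$, then some element of $G'^+$ divides $b$ in $D'$.
\item\label{f:old} If $b\in G'^+$, then some element of $G^+$ divides $a$ in $D$.
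\end{enumerate}
\end{Lem}
\begin{proof}
Let $c$ be generic over $D$, $z=ct^\gamma$, and $G'=Gz^\Q$. As $\deg G$ is divisible, the elements of $Gz^q$ have nonzero degree for $q\ne0$. Thus $G'/G\simeq\Q$, and the elements of $G'$ of degree $0$ form $2^\Z$. For $q\in\Q$, put
\[B_q=\{ag:a\in A,\ g\in Gz^q,\ g\ge1\}.\]
If $g\le g'$ belong to $Gz^q$, then $g'/g\in A$, hence $Ag'\subseteq Ag$. It follows that $B_q$ is an additive group. We have $B_0=A$ and $B_qB_{q'}\subseteq B_{q+q'}$, so $B=\sum_qB_q$ is a ring containing $A$ and $G'_{\ge1}$. By \eqref{eq:gen}, the sum is direct, and the degree of an element is the maximum of the degrees of its components. Nonzero elements of $B_q$ have positive degree for $q\ne0$. Consequently,
\[D'=\Q B=\bigoplus_{q\in\Q}\Q B_q\]
satisfies $D'\cap O=D\cap O=\Q$. It is algebraic over $D[z]$, and $z$ is transcendental over $D$.

We check \eqref{f:abs}--\eqref{f:old}. By considering the components with the largest and smallest index, we see that the factors of a nonzero homogeneous element of the graded domain $D'$ are homogeneous. Thus $b\in\Q B_q$ and $b'\in\Q B_{-q}$ for some $q$. If $q=0$, then $b,b'\in D$, and $b\in G'^+$ implies $b\in G^+$. If $q\ne0$, then $b\notin D$, and we can write $b=dg$ and $b'=d'g'$ with $d,d'\in D$, $g,g'\in G'^+$, and $gg'\in G^+$. All three claims hold in either case.

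It remains to find $A'$. Fix a prime $p$. We first extend $\rho_p{\restriction}G_{\ge1}$ to a multiplicative map $\chi\colon G'_{\ge1}\to\Z_p$. Since $G_{\ge1}$ is ordered by divisibility and $\Z_p$ is a domain,
\[U=\{g^{\pm1}:g\in G_{\ge1},\ \rho_p(g)\ne0\}\]
is a convex subgroup of $G$ containing $2$, and $\rho_p$ induces a homomorphism $\chi\colon U\to\Q_p^\times$. Let $U'$ be the convex hull of $U$ in $G'$, so that $U'\cap G=U$.

If $p=2$, then $U'=U=2^\Z$, as each element of $G^+$ is divisible in $A$ by all standard powers of $2$. If $p$ is odd, the $p$-adic valuation of $\chi$ gives a homomorphism $U/2^\Z\to\Z$. It is trivial, because $U/2^\Z$ is a convex subgroup of a divisible group, hence divisible. Thus $\chi(U)\subseteq\Z_p^\times$. Since $U'/U$ embeds in $G'/G\simeq\Q$, we can extend $\chi$ to a homomorphism $U'\to\Z_p^\times$. In both cases, put $\chi(g)=0$ for $g\in G'_{\ge1}\smallsetminus U'$. By convexity of $U'$, $\chi$ is multiplicative on $G'_{\ge1}$, and it agrees with $\rho_p$ on $G_{\ge1}$.

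Define $\rho'_p$ on each $B_q$ by $\rho'_p(ag)=\rho_p(a)\chi(g)$. This is well defined: if $ag=a'g'$ with $g\le g'$, then $a=a'(g'/g)$ and $\rho_p(g'/g)\chi(g)=\chi(g')$. We obtain a ring homomorphism $B\to\Z_p$, which extends to $\rho'_p\colon D'\to\Q_p$. Let
\[A'=\{d\in D':\rho'_p(d)\in\Z_p\text{ for all primes }p\}.\]
This is a ring containing $B$, and $A'\cap\Q=\Z$. Given $b\in B$ and $n\ge1$, the Chinese remainder theorem provides $m\in\Z$ such that $\rho'_p(b)-m\in n\Z_p$ for all $p$. Then $b/n-m/n\in A'$, which shows $A'+\Q=D'$.
\end{proof}

\section{Universal consequences}\label{sec:univ}

If $M\vDash\io$ is countable, we may regard $M_\pm$ as an ordered subring of $\R((t^\Gamma))$ for a countable divisible $\Gamma$. Discreteness and division with remainder show that $\p{M_\pm,\Q M_\pm}$ is admissible.

\begin{Lem}\label{lem:embed}
For every frame $G$ for $\p{M_\pm,\Q M_\pm}$, there is a countable $\p{N,P_2}\vDash\teipp$ such that $M\subseteq N$ and $G_{\ge1}\subseteq P_2$.
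\end{Lem}
\begin{proof}
Applying Lemma~\ref{lem:frame} at most $\omega$ times and then Corollary~\ref{cor:complete}, we obtain a complete extension $\p{A,D}$ with a frame $H\supseteq G$ such that $\deg H=\Gamma$. Put $N=A_{\ge0}$ and $P_2=H_{\ge1}$. Then $N\vDash\io$ by Lemma~\ref{lem:complete}. The first axiom for $P_2$ holds by Observation~\ref{obs:frame}, and the second because $H$ is a group.
\end{proof}

\begin{Thm}\label{thm:cons}
\leavevmode
\begin{enumerate}
\item Every universal $\Lor$-sentence provable in $\teip$ is provable in $\io$.
\item Every universal $(\Lor\cup\{2^x\})$-sentence provable in $\teipe$ is provable in $\io+\Exp$.
\end{enumerate}
\end{Thm}
\begin{proof}
(i): By Lemma~\ref{lem:embed} with $G=2^\Z$ and Theorem~\ref{thm:ej}, every countable model of $\io$ is a substructure of a model of $\teip$.

(ii): Let $\varphi$ be an existential sentence true in a countable $\p{M,2^x}\vDash\io+\Exp$. After unnesting terms, $\varphi$ is witnessed by an open $\Lor$-condition on elements of $M$ and finitely many equations $b_i=2^{a_i}$, among which we include $a_0=1$, $b_0=2$.

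The function $2^x$ extends uniquely to a homomorphism $E$ from $\p{\Q M_\pm,+}$ to $\p{K_{>0},\cdot}$, and $E$ is strictly increasing as $2^a>1$ for $a>0$. We have $E(r)>r$ for all $r$: this is trivial for $r<0$, and if $a\le r<a+1$ with $a\in M$, then $E(r)\ge2^a\ge a+1$. In particular, $2^a$ is nonstandard for nonstandard $a$. Since $M_\pm/\Z$ is divisible, $G=E(M_\pm)$ is a frame.

Take $\p{N,P_2}$ from Lemma~\ref{lem:embed}, and pass to a countable recursively saturated elementary extension. As $\prod_ib_i^{q_i}=E(\sum_iq_ia_i)$, conditions (i) and (iii) of Lemma~\ref{lem:bf} hold. So does (ii), since $a_i=ma+l$ in $M$ implies $b_i=2^l(2^a)^m$. The resulting model of $\teipe$ satisfies~$\varphi$.
\end{proof}

\begin{Cor}
A Diophantine equation is solvable in $M_\pm$ for some $M\vDash\teip$ iff it is solvable in $M_\pm$ for some $M\vDash\io$.\qed
\end{Cor}

One can require more of the exponential field. By a theorem of Ressayre~\cite{ress}, an RCEF $\p{R,\exp}$ satisfying GA is elementarily equivalent to $\p{\R,2^x}$ whenever $\p{R,\exp{\restriction}[0,1]}\equiv\p{\R,2^x{\restriction}[0,1]}$.

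\begin{Cor}\label{cor:rexp}
Every model of $\io$ embeds in an EIP of a model of $\mathrm{Th}(\R,2^x)$. Every model of $\io+\Exp$ has such an embedding that preserves $2^x$.
\end{Cor}
\begin{proof}
Let $\p{M,2^x}\vDash\teipe$, with $M_\pm$ an IP of a real-closed field $R$. By Robinson's joint consistency theorem, there is an elementary extension $\p{R^*,M^*,2^x}$ of $\p{R,M,2^x}$ and a function $e$ such that $\p{R^*,e}\equiv\p{\R,2^x}$. As shown in the proof of \cite[Theorem~3.2]{ej}, the formula $\exp(a+r)=2^ae(r)$, for $a\in M^*_\pm$ and $r\in[0,1]$, makes $R^*$ an RCEF satisfying GA with EIP $\p{M^*,2^x}$. By Ressayre's theorem, $\p{R^*,\exp}\equiv\p{\R,2^x}$. The result now follows from Theorems \ref{thm:ej} and~\ref{thm:cons}, which by compactness embed the given model in a model of $\teipe$.
\end{proof}

\section{Trees and the length of $\powg$}\label{sec:trees}

In Lemma~\ref{lem:embed}, a single chain of frames grew until it covered all degrees. We now let the frames branch, so that Powerator has to commit herself to a branch as the game goes on.

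\begin{Def}
A \emph{tree} is a possibly empty set $T\subseteq\omega^{<\omega}$ closed under initial segments. We put $T^{(0)}=T$, and let $T^{(n+1)}$ consist of the sequences that have arbitrarily long extensions in $T^{(n)}$. The length of $\sigma$ is denoted $|\sigma|$, and $\sigma^-$ is $\sigma$ without its last entry.
\end{Def}

The sets $T^{(n)}$ form a decreasing sequence of trees, all of them nonempty if $T$ has an infinite branch. We regard the set of all trees as a subspace of the product space $2^{\omega^{<\omega}}$.

\begin{Thm}\label{thm:tree}
We can assign to each tree $T$ a countable model $M_T\vDash\io$ so that:
\begin{enumerate}
\item\label{t:P} If $T^{(n)}\ne\varnothing$, then $M_T\vDash\pwin_{n+1}$.
\item\label{t:C} If $T^{(n)}=\varnothing$ and $n\ge2$, then $M_T\nvDash\pwin_{n+1}$.
\item\label{t:B} For every $\exists_j$ sentence $\varphi$, $j\ge1$, the set $\{T:M_T\vDash\varphi\}$ is $\mathbf\Sigma^0_j$.
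\end{enumerate}
\end{Thm}

We begin with the construction, which takes place in the rational case. Let $\Gamma$ be the $\Q$-linear space with basis $e_0,e_1,\dots$, ordered lexicographically so that $e_0\gg e_1\gg\dots>0$. Let $\Gamma_m$ be the span of $\{e_i:i<m\}$. All positive elements of $\Gamma_m$ are larger than $e_m$.

Enumerate $\omega^{<\omega}$ as $\sigma_0,\sigma_1,\dots$, without repetitions, so that each sequence comes after its proper initial segments. Fix a surjection $s\mapsto\p{s_0,s_1}$ of $\omega$ onto $\omega^2$ such that $s_0\le s$. We build a chain of admissible pairs $\p{A_s,D_s}$, and frames $G_\sigma$ with $\deg G_\sigma=\Gamma_{|\sigma|}$ for $\sigma\in T$. Whenever $\p{A_s,D_s}$ has been defined, we fix an enumeration $\p{a_{s,i}:i<\omega}$ of $(A_s)_{\ge0}$, and an enumeration $\p{r_{s,i}:i<\omega}$ of the elements of $K$ algebraic over $D_s[t^\Gamma]$. Start with $\p{A_0,D_0}=\p{\Z,\Q}$ and $G_\varnothing=2^\Z$.
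\begin{itemize}
\item From stage $2s$ to $2s+1$: if $\sigma=\sigma_{s+1}$ is in $T$, apply Lemma~\ref{lem:frame} to the frame $G_{\sigma^-}$ and $\gamma=e_{|\sigma|-1}$, and call the new frame $G_\sigma$.
\item From stage $2s+1$ to $2s+2$: if $r=r_{s_0,s_1}$ is not in $D_{2s+1}+O$, apply Lemma~\ref{lem:floor} to $r$.
\end{itemize}
If the respective condition fails, the pair does not change. We make all choices by means of a fixed choice function, so that everything defined up to a given stage depends only on a fixed finite part of~$T$.

The union $\p{A,D}$ of the chain is complete, and we put $M_T=A_{\ge0}$. By Lemma~\ref{lem:complete}, it is a model of $\io$ with elements of each degree $e_m$. Note that $G_\sigma\subseteq G_\tau$ whenever $\sigma\subseteq\tau\in T$.

Challenger's strategy will keep track of the following invariant of a nonzero $a\in D$:
\[S(a)=\{\sigma\in T:\text{some element of }G_\sigma^+\text{ divides }a\text{ in }D\}.\]

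\begin{Lem}\label{lem:S}
Let $0\ne a\in D$.
\begin{enumerate}
\item\label{s:fin} $S(a)$ has only finitely many $\subseteq$-minimal elements.
\item\label{s:long} If $\deg a=e_m$, then $|\sigma|>m$ for all $\sigma\in S(a)$.
\item\label{s:ne} For all large enough $m$, every divisor $b$ of $a$ in $D$ of degree $e_m$ satisfies $S(b)\ne\varnothing$.
\item\label{s:drop} If $S(a)\cap T^{(j+1)}=\varnothing$, then for all large enough $m$, every divisor $b$ of $a$ in $D$ of degree $e_m$ satisfies $S(b)\cap T^{(j)}=\varnothing$.
\end{enumerate}
\end{Lem}
\begin{proof}
Consider a factorization $a=bb'$ in $D$, where $a\in D_s$, but $b$ and $b'$ are not both in $D_s$. Let $s'\ge s$ be least such that $b,b'\in D_{s'+1}$. In a polynomial ring over a domain, factors of nonzero constants are constant. Thus $D_{s'+1}$ was obtained by Lemma~\ref{lem:frame}, whose parts \eqref{f:abs} and~\eqref{f:new} give
\begin{equation}\label{eq:new}
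b\notin D_s\quad\text{and}\quad S(b)\ne\varnothing.
\end{equation}
In particular, if an element of $D_s$ divides $a\in D_s$ in $D$, it does so in $D_s$.

\eqref{s:fin}: Suppose that $\sigma\in S(a)$, and that $G_\sigma$ was introduced in passing from $D_s$ to $D_{s+1}$, where $a\in D_s$. Some element of $G_\sigma^+$ divides $a$ in $D$, hence in $D_{s+1}$. Then $\sigma^-\in S(a)$ by Lemma~\ref{lem:frame}\,\eqref{f:old}. Thus each minimal element of $S(a)$ is among the finitely many nodes treated by the time $a$ appears.

\eqref{s:long}: If $g\in G_\sigma^+$ divides $a$, then $0<\deg g\le e_m$. Hence $\deg g\in\Gamma_{|\sigma|}\smallsetminus\Gamma_m$.

\eqref{s:ne}: Let $a\in D_s$. The ring $D_s$ has finite transcendence degree over $\Q$, and elements of $K$ with $\Q$-linearly independent degrees are algebraically independent. So for all large $m$, the degrees of nonzero elements of $D_s$ lie in $\Gamma_m$. Then $\deg b=e_m$ implies $b\notin D_s$, and \eqref{eq:new} applies.

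\eqref{s:drop}: No minimal element of $S(a)$ has arbitrarily long extensions in $T^{(j)}$. By \eqref{s:fin}, the lengths of elements of $S(a)\cap T^{(j)}$ are therefore bounded. If $m$ exceeds the bound, the claim follows from $S(b)\subseteq S(a)$ and \eqref{s:long} applied to $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
\eqref{t:P}: Powerator chooses nodes $\tau_0\subseteq\dots\subseteq\tau_n$ with $\tau_i\in T^{(n-i)}$, starting with $\tau_0=\varnothing$. In round $i<n$, she picks an extension $\tau_{i+1}\in T^{(n-i-1)}$ of $\tau_i$ so long that $\deg x_i\in\Gamma_{|\tau_{i+1}|}$, and she answers with $u_i\in G_{\tau_{i+1}}$ using Observation~\ref{obs:frame}. Then $u_0,\dots,u_{n-1}$ lie in $G=G_{\tau_n}$. In round $n$, she answers with $u_n\in G$ if $\deg x_n\in\deg G$, and with $u_n=x_n$ otherwise. Each quotient $u_h/(u_iu_j)$ has the form $gu_n^l$ with $g\in G$ and $l\in\Z$. It either belongs to $G$, or has nonzero degree, as $\deg G$ is divisible. In neither case is it strictly between $1$ and~$2$.

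\eqref{t:C}: Observe that always $\deg u_i=\deg x_i$. As long as he has not secured a win, Challenger maintains the condition
\begin{equation}\label{eq:inv}
\deg u_i>0\quad\text{and}\quad S(u_i)\cap T^{(n-1-i)}=\varnothing.
\end{equation}
Since $T^{(n)}=\varnothing$, the lengths of nodes in $T^{(n-1)}$ are bounded by some $m$. Challenger opens with $x_0$ of degree $e_m$, and \eqref{eq:inv} holds for $i=0$ by Lemma~\ref{lem:S}\,\eqref{s:long}.

Assume \eqref{eq:inv} for some $i\le n-2$. Challenger plays $x_{i+1}$ of degree $e_m<\deg u_i$, with $m$ large enough for parts \eqref{s:ne} and~\eqref{s:drop} of Lemma~\ref{lem:S}, where $a=u_i$ and $j=n-2-i$. Then $u_{i+1}<u_i$. If $u_{i+1}\nmid u_i$ in $M_T$, he wins in round $i+2\le n$ by Observation~\ref{obs:div}. Otherwise, \eqref{eq:inv} holds for $i+1$, and $S(u_{i+1})\ne\varnothing$. For $i=n-2$, this second alternative is impossible, because $T^{(0)}=T$. Thus Challenger wins $\powg_{n+1}(M_T)$.

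\eqref{t:B}: We have $M_T=\{a_{s,i}:s,i<\omega\}$. For fixed indices, the truth of an open formula at the corresponding elements $a_{s,i}$ depends only on a fixed finite part of $T$, so it is a clopen condition. Existential and universal quantifiers turn into countable unions and intersections over the indices.
\end{proof}

\begin{Cor}\label{cor:hier}
For every $n\ge2$, $\io+\pwin_n\nvdash\pwin_{n+1}$. Consequently, $\teip$ is not finitely axiomatizable over $\io$.
\end{Cor}
\begin{proof}
Let $T_0=\{\varnothing\}$, and let $T_{l+1}$ consist of all initial segments of the sequences $\p m{}^\frown0^m{}^\frown\tau$, where $m\in\omega$ and $\tau\in T_l$. If $T_l^{(l)}=\{\varnothing\}$, then $T_{l+1}^{(l)}$ consists of the initial segments of the sequences $\p m{}^\frown0^m$, hence $T_{l+1}^{(l+1)}=\{\varnothing\}$. By induction, $T=T_{n-1}$ satisfies $T^{(n-1)}\ne\varnothing=T^{(n)}$. Thus $M_T\vDash\pwin_n\land\neg\pwin_{n+1}$. The second claim follows by compactness.
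\end{proof}

The restriction to $n\ge2$ is necessary, as $\io\vdash\pwin_2$ \cite[\S4]{ej}.

\section{Quantifier complexity}\label{sec:qc}

To make use of Theorem~\ref{thm:tree}\,\eqref{t:B}, we need a form of the classical fact that bounds on the ranks of trees define Borel sets of high complexity.

\begin{Lem}\label{lem:borel}
For every $\mathbf\Pi^0_{2n}$ set $X\subseteq2^\omega$, there is a continuous map $\alpha\mapsto T_\alpha$ from $2^\omega$ to trees such that $T_\alpha$ has an infinite branch for $\alpha\in X$, and $T_\alpha^{(n)}=\varnothing$ for $\alpha\notin X$.
\end{Lem}
\begin{proof}
For $n=0$, take $T_\alpha=\omega^{<\omega}$ if $\alpha\in X$, and $T_\alpha=\varnothing$ otherwise. For the induction step, write a $\mathbf\Pi^0_{2n+2}$ set as $X=\bigcap_i\bigcup_jX_{i,j}$ with $X_{i,j}\in\mathbf\Pi^0_{2n}$, and let $\alpha\mapsto T_{\alpha,i,j}$ be the maps for $X_{i,j}$.

Consider the tree whose nodes on level $m$ are the tuples $\p{\p{j_i,\tau_i}:i<m}$ with $j_i\in\omega$ and $\tau_i\in\omega^m$. The predecessor of such a node is obtained by deleting the last pair and the last entry of each remaining $\tau_i$. There is a single root, and every node has $\aleph_0$ immediate successors, so we may identify this tree with $\omega^{<\omega}$. Let $T_\alpha$ consist of the nodes such that $\tau_i\in T_{\alpha,i,j_i}$ for all $i<m$. It depends continuously on~$\alpha$.

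If $\alpha\in X$, choose for each $i$ some $j_i$ with $\alpha\in X_{i,j_i}$, and an infinite branch of $T_{\alpha,i,j_i}$. Together, these give an infinite branch of $T_\alpha$.

If $\alpha\notin X$, fix $i$ such that $T_{\alpha,i,j}^{(n)}=\varnothing$ for all $j$. Extending a node of length greater than $i$ preserves $j_i$, and extends $\tau_i$ to the length of the new node. By induction on $l$, if such a node belongs to $T_\alpha^{(l)}$, then $\tau_i\in T_{\alpha,i,j_i}^{(l)}$. Thus all nodes of $T_\alpha^{(n)}$ have length at most $i$, and $T_\alpha^{(n+1)}=\varnothing$.
\end{proof}

\begin{Thm}\label{thm:qc}
For $n\ge2$, the sentence $\pwin_{n+1}$ is not provable from $\io$ together with all $\exists_{2n}$ consequences of $\teip$. Hence there is no $j$ such that $\teip$ is axiomatizable over $\io$ by $\exists_j$ sentences.
\end{Thm}
\begin{proof}
Otherwise, compactness gives a single $\exists_{2n}$ sentence $\varphi$ such that $\teip\vdash\varphi$ and $\io+\varphi\vdash\pwin_{n+1}$. Apply Lemma~\ref{lem:borel} to a set $X\in\mathbf\Pi^0_{2n}\smallsetminus\mathbf\Sigma^0_{2n}$. By Theorem~\ref{thm:tree}, $M_{T_\alpha}\vDash\teip$ for $\alpha\in X$, whereas $M_{T_\alpha}\vDash\io+\neg\pwin_{n+1}$ for $\alpha\notin X$. Thus $X=\{\alpha:M_{T_\alpha}\vDash\varphi\}$, which is $\mathbf\Sigma^0_{2n}$ by Theorem~\ref{thm:tree}\,\eqref{t:B}. This is a contradiction.
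\end{proof}

As written, $\pwin_{n+1}$ is a $\forall_{2n+2}$ sentence. The bound in Theorem~\ref{thm:qc} is nevertheless optimal, because the last round costs no alternation.

\begin{Prop}\label{prop:ub}
For $n\ge1$, $\pwin_{n+1}$ is equivalent over $\io$ to a $\forall_{2n}$ sentence.
\end{Prop}
\begin{proof}
Let $\eta(\vec u,u)$ be the open formula saying that the answers $u_0,\dots,u_{n-1},u$ do not lose. It suffices to express
\[\theta(\vec u)\equiv\forall x>0\,\exists u\,(u\le x<2u\land\eta(\vec u,u))\]
by an existential formula, for positive $\vec u$ in a model $M\vDash\io$. Let $R$ be the real closure of $M_\pm$. The set $E=\{u\in R:\eta(\vec u,u)\}$ is a disjoint union of at most $N$ points and intervals, where $N$ depends only on $n$. We claim that $\theta(\vec u)$ holds iff there are $a_0,\dots,a_N,b_0,\dots,b_{N-1}\in M$ such that $a_0=1$, $[a_N,\infty)\subseteq E$, and
\[a_i\le b_i,\qquad a_{i+1}\le2b_i,\qquad[a_i,b_i]\subseteq E\qquad(i<N).\]
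Here the intervals are taken in $R$, so the inclusions are open conditions by quantifier elimination for real-closed fields.

Given such elements and $x>0$, take the largest $i$ with $a_i\le x$. We can answer with $u=x$ if $i=N$, and with $u=\min\{x,b_i\}$ otherwise. Conversely, assume $\theta(\vec u)$. Then $1\in E$, and $\vec u$ alone does not lose, whence $E$ contains all sufficiently large elements. Intersect the pieces of $E$ with $M_{>0}$. Since $M_\pm$ is an IP of $R$, each nonempty intersection has a least element $a_i$ and, except for the last one, a largest element $b_i$. List them in increasing order, with copies of $[1,1]$ in front to reach the required number. The answer to $x=2b_i$ lies in $(b_i,2b_i]$, thus $a_{i+1}\le2b_i$.
\end{proof}

\section{A simple separating sentence}\label{sec:sep}

The theories $\teip$ and $\io$ prove the same universal sentences by Theorem~\ref{thm:cons}. They also prove the same existential sentences, as $\N\vDash\teip$ embeds in every model of $\io$. We now show that they differ on a disjunction of one sentence of each kind. The plan is to code a strategy of Challenger in an end extension, and to make the code existentially definable in a second end extension.

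Given a countable $M\vDash\io$, we apply Section~\ref{sec:ext} with $I=M_\pm$, with $k$ the real closure of its fraction field, and with $F$ the Cauchy completion of $k$. The field $F$ is real-closed~\cite{scott}, and it is uncountable by the usual nested intervals argument. If $D\subseteq K$ is a countable $k$-algebra with $D\cap O=k$, and $\varepsilon\colon D\to k$ is a $k$-algebra homomorphism, then $\p{\varepsilon^{-1}(I),D}$ is admissible.

We will use the elliptic curve
\begin{equation}\label{eq:curve}
w^2=z^3+z.
\end{equation}
It has no solution in $\N$ with $z>0$, as the coprime numbers $z$ and $z^2+1$ would both be squares. Since it has genus $1$, L\"uroth's theorem implies that it acquires no new points in a purely transcendental extension of a field of characteristic~$0$.

The coding is done by G\"odel's $\beta$-function.

\begin{Lem}\label{lem:code}
Let $M\vDash\io$ be countable, and let $f\colon M_{>0}\to M$ be any function. There is a countable end extension $N\vDash\io$ of $M$ with elements $X,Y$ such that $f(u)$ is the remainder of $X$ modulo $1+uY$ for all $u\in M_{>0}$. Moreover, all solutions of \eqref{eq:curve} in $N$ lie in $M$.
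\end{Lem}
\begin{proof}
Let $\Gamma=\Q^2$ with the lexicographic order, $X=t^{\p{1,0}}$, and $Y=t^{\p{0,1}}$. Put
\[q_u=\frac{X-f(u)}{1+uY},\qquad D=k[X,Y,q_u:u\in M_{>0}]\subseteq k(Y)[X].\]
We claim that $D\cap k(Y)=k[Y]$. For an irreducible $\pi\in k[Y]$, let $X_\pi=q_u$ if $\pi$ divides $1+uY$, and $X_\pi=X$ if there is no such $u$. The polynomials $1+uY$ are pairwise coprime, hence $D\subseteq k[Y]_{(\pi)}[X_\pi]$. As $X_\pi$ is transcendental over $k(Y)$, we get $D\cap k(Y)\subseteq k[Y]_{(\pi)}$ for every $\pi$, which proves the claim. Elements of $k(Y)[X]$ that involve $X$ are not in $O$, therefore $D\cap O=k[Y]\cap O=k$.

The substitution $X,Y\mapsto0$ defines $\varepsilon\colon D\to k$ with $\varepsilon(q_u)=-f(u)\in I$. Extend $\p{\varepsilon^{-1}(I),D}$ to a complete pair $\p{A',D'}$ by Corollary~\ref{cor:complete}, and let $N=A'_{\ge0}$. Then $X,Y,q_u\in N$, and $X=q_u(1+uY)+f(u)$ with $f(u)<Y$. Since $D'$ lies in a purely transcendental extension of $k$, the solutions of \eqref{eq:curve} in $N$ lie in $N\cap k=M$.
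\end{proof}

Let $\delta(y)$ be the existential formula
\[\exists z,w,s\,\Bigl(y,z,s>0\land w^2=z^3+z\land\frac1{y+1}<s-\sqrt z<\frac1y\Bigr),\]
where the last two inequalities stand for $(y+1)^2z<((y+1)s-1)^2$ and $(ys-1)^2<y^2z$.

\begin{Lem}\label{lem:define}
Let $M\vDash\io$ be countable, with no solution of \eqref{eq:curve} such that $z>0$. For every $a\in M_{>0}$, there is an end extension $N\vDash\io$ of $M$ in which $a$ is the unique element satisfying $\delta$.
\end{Lem}
\begin{proof}
Let $\Gamma=\Q$, $Z=t^2$, and $W=\sqrt{Z^3+Z}$. The ring $D=k[Z,W]=k[Z]\oplus k[Z]W$ is the coordinate ring of \eqref{eq:curve}. Its elements outside $k$ have degree at least $2$, so $D\cap O=k$ and $t\notin D+O$. Define $\varepsilon\colon D\to k$ by $Z,W\mapsto0$. Apply Lemma~\ref{lem:floor} to $\p{\varepsilon^{-1}(I),D}$ with $r=t$ and a generic $c$ such that $1/(a+1)<c<1/a$, and then apply Corollary~\ref{cor:complete}. We obtain a complete pair $\p{A',D'}$, where $D'$ is a polynomial ring over $D$. In $N=A'_{\ge0}$, the elements $Z$, $W$, and $t+c$ witness $\delta(a)$.

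Let $z,w,s$ witness $\delta(y)$ in $N$. The point $\p{z,w}$ is defined over the fraction field of $D$, hence $z,w\in D$. It is not defined over $k$, by the assumption on $M$. Thus it describes a nonconstant morphism of the affine curve \eqref{eq:curve} to itself. The extension of this morphism to the projective curve is surjective over the algebraic closure of $k$, and only $\infty$ can map to $\infty$. It is therefore an isogeny with trivial kernel, which in characteristic $0$ is an automorphism. Hence $\p{z,w}=\p{\lambda^2Z,\lambda^3W}$ with $\lambda^4=1$ \cite[\S\S III.4, III.10]{silv}. Since $z>0$, we have $z=Z$. Now $0<s-t<1$ forces $s=t+c$, and then $y=a$.
\end{proof}

\begin{Thm}\label{thm:sep}
There are existential $\Lor$-sentences $\varphi_0$ and $\varphi_1$ such that $\varphi_0\to\varphi_1$ is provable in $\io+\pwin_3$, but not in $\io$.
\end{Thm}
\begin{proof}
Let $\psi(x,X,Y)$ be the formula
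\begin{multline*}
\exists u,q,y,v,v'\,\bigl(u\le x<2u\land X=q(1+uY)+y\land y<1+uY\\
{}\land(0<y\le u\to v\le y<2v\land vv'=u)\bigr).
\end{multline*}
Then $\io+\pwin_3$ proves $x>0\to\psi(x,X,Y)$. Indeed, let $u$ be Powerator's answer to $x$ according to a winning strategy, and let $y$ be the remainder of $X$ modulo $1+uY$. If $0<y\le u$, her answer $v$ to $y$ must divide $u$ by Observation~\ref{obs:div}.

Let $[x,X,Y]$ be a term coding triples, obtained by nesting the injective pairing function $(a+b)^2+a+1$. Put
\begin{align*}
\varphi_0&\equiv\exists x,X,Y\,\bigl(\delta([x,X,Y])\land x>0\bigr),\\
\varphi_1&\equiv\exists x,X,Y\,\bigl(\delta([x,X,Y])\land\psi(x,X,Y)\bigr).
\end{align*}
We have just seen that $\io+\pwin_3\vdash\varphi_0\to\varphi_1$.

For a countermodel, start with the model $M=M_T$ for the empty tree $T$. It is contained in a polynomial ring over $\Q$, so its solutions of \eqref{eq:curve} are standard, and none has $z>0$. All the sets $S(b)$ are empty. Thus, by Lemma~\ref{lem:S}\,\eqref{s:ne}, we can choose for each nonstandard $u\in M$ an element $0<f(u)<u$ such that $u$ has no divisor of the same degree as $f(u)$. Put $f(u)=0$ for standard $u$, and fix a nonstandard $x\in M$.

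Apply Lemma~\ref{lem:code} to obtain $X$ and $Y$, and then Lemma~\ref{lem:define} with $a=[x,X,Y]$. The result is an end extension $N\vDash\io+\varphi_0$ of $M$. If $N\vDash\varphi_1$, then $N\vDash\psi(x,X,Y)$ by the uniqueness of $a$. The witness $u\le x$ is a nonstandard element of $M$, hence $y=f(u)$. The witnesses $v,v'\le u$ also belong to $M$. But then $v$ is a divisor of $u$ in $M$ of the same degree as $f(u)$, a contradiction.
\end{proof}

In particular, $\teip$ is neither $\forall_2$-conservative nor $\exists_2$-conservative over $\io$.

\section{Discussion}\label{sec:disc}

The game schema of \cite{ej} turns out to be unavoidable in a strong sense: each additional round adds two quantifier blocks that no choice of axioms can remove. This happens although a single new predicate $P_2$ makes the theory finitely axiomatizable over $\io$. At the other end of the scale, Shepherdson's problem of deciding which Diophantine equations are solvable in models of $\io$ is unchanged if we restrict attention to EIP, even to EIP of models of real exponentiation.

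Several problems remain. We do not know whether $\mathsf{IE_1}$ proves $\teip$, and we have not characterized EIP up to isomorphism; both questions come from~\cite{ej}. Kovalyov \cite[Question~5.2]{kov-frag} asks about universal conservativity for theories of integer parts closed under the binary operation $x^y$. Our argument does not settle this. A frame only has to respect multiplication and order, which leaves its leading coefficients free to be chosen generically, whereas $x^y$ also determines the exponential on the bounded part of the field.

\begin{thebibliography}{99}

\bibitem{aglrz} U. Andrews, D. Gonzalez, S. Lempp, D. Rossegger, and H. Zhu, \emph{The Borel complexity of the class of models of first-order theories}, Proc. Amer. Math. Soc. 153 (2025), 4013--4024.

\bibitem{bo} A. Berarducci and M. Otero, \emph{A recursive nonstandard model of normal open induction}, J. Symbolic Logic 61 (1996), 1228--1241.

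\bibitem{fuchs} L. Fuchs, \emph{Infinite abelian groups}, vol.~I, Academic Press, 1970.

\bibitem{ej} E. Je\v r\'abek, \emph{On the theory of exponential integer parts}, Z. Math. Logik Grundlag. Math. 72 (2026), 175--196; arXiv:2404.06888.

\bibitem{kech} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{kov-cons} K. Kovalyov, \emph{Some conservativity results for weak arithmetic theories in a language with exponentiation}, arXiv:2611.32205, 2026.

\bibitem{kov-frag} K. Kovalyov, \emph{On a fragment of the universal theory of the real exponential field and $x^y$-integer parts of its models}, arXiv:2612.01938, 2026.

\bibitem{mm} A. Macintyre and D. Marker, \emph{Primes and their residue rings in models of open induction}, Ann. Pure Appl. Logic 43 (1989), 57--77.

\bibitem{mr} M.-H. Mourgues and J.-P. Ressayre, \emph{Every real closed field has an integer part}, J. Symbolic Logic 58 (1993), 641--647.

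\bibitem{ress} J.-P. Ressayre, \emph{Integer parts of real closed exponential fields}, in: Arithmetic, Proof Theory, and Computational Complexity, Oxford University Press, 1993, 278--288.

\bibitem{scott} D. Scott, \emph{On completing ordered fields}, in: Applications of Model Theory to Algebra, Analysis, and Probability, Holt, Rinehart and Winston, 1969, 274--278.

\bibitem{shep} J. C. Shepherdson, \emph{A nonstandard model for a free variable fragment of number theory}, Bull. Acad. Polon. Sci. 12 (1964), 79--86.

\bibitem{silv} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem{smith} S. T. Smith, \emph{Building discretely ordered Bezout domains and GCD domains}, J. Algebra 159 (1993), 191--239.

\bibitem{wil} A. J. Wilkie, \emph{Some results and problems on weak systems of arithmetic}, in: Logic Colloquium '77, North-Holland, 1978, 285--296.

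\end{thebibliography}
\end{document}
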